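\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\centerline{\bf The modular Clebsch--Gordan decomposition by sorting digits}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\section*{Abstract}

Donkin and Martin have determined the indecomposable summands of $S^rE\otimes(S^sE)^*$, where $E$ is the natural module for ${\rm SL}_2$ in characteristic $p$. We give a short proof of their theorem, the same for every prime. We write down a basis of the endomorphism algebra whose eigenvalues are products of two binomial coefficients, and read off the summands from Lucas's theorem. The characters of the tilting modules are not assumed; they come out of the argument.

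\section*{Introduction}

Throughout, $G={\rm SL}_2(K)$, where the field $K$ is algebraically closed of characteristic $p>0$, and modules are rational. The natural module $E$ has a basis $x,y$ of weights $1,-1$. We write $\nabla(r)=S^rE$ for the degree $r$ part of $R=K[x,y]$, which is zero for $r<0$, and $\Delta(r)$ for its dual. For $r\ge0$ the socle of $\nabla(r)$ is the simple module $L(r)$ of highest weight $r$.

A filtration is \emph{good} if its non-zero sections have the form $\nabla(t)$. A finite dimensional module is \emph{tilting} if it and its dual have good filtrations. Up to isomorphism there is exactly one indecomposable tilting module $T(m)$ of each highest weight $m\ge0$; see \cite{DTilt} or \cite[II.E.6]{RAG}. We write $O_{<d}(V)$ for the largest submodule of $V$ whose composition factors $L(t)$ all have $t<d$. This construction commutes with direct sums.

For an integer $u\ge 0$, the base $p$ digits of $u$ are denoted $u_0,u_1,\ldots$. Following \cite{DM}, for $m\ge0$ we define $N$ and $\sigma$ by $p^N\le m+1<p^{N+1}$ and $m+1=p^N+\sigma$. We put $S(m)=\{i<N\mid\sigma_i\ne0\}$ and, for $I\subseteq S(m)$,
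$$\sigma_I=\sum_{i\in I}\sigma_ip^i,\qquad T(m)_I=T(m)/O_{<m-2\sigma_I}(T(m)).$$

Our aim is to reprove the main theorem of Donkin and Martin, \cite[Theorem 3.5]{DM}, together with the numerical criterion \cite[Theorem 1.7$'$]{DM} on which it rests. In the form obtained here, these results say that for $r\ge s\ge0$ and $n=r+s$,
$$\nabla(r)\otimes\Delta(s)\ \cong\bigoplus_{\substack{0\le w\le s\\ p\,\nmid\,\binom{n+1-w}{w}}}T(n-2w)/O_{<r-s}(T(n-2w)),$$
and that each term is indecomposable and is a specified module $T(m)_I$.

The only earlier proof known to us is that of \cite{DM}. It starts from the character formula for $T(m)$. It then needs an existence and uniqueness statement for certain quadruples, proved by an induction in five cases which is written out for odd $p$. It obtains indecomposability from the simplicity of the head of $T(m)$, using the first Frobenius kernel and two tensor product theorems.

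We replace these three steps by one observation. The module $\nabla(r)\otimes\Delta(s)$ has sections $\nabla(n-2u)$, $0\le u\le s$. Two sections $\nabla(n-2u)$ and $\nabla(n-2v)$ lie in the same indecomposable summand exactly when $(v,n+1-v)$ is obtained from $(u,n+1-u)$ by exchanging some digits between the two entries. Giving the smaller digit to the first entry, in every position, produces the highest weight of that summand.

The exact sequence of Section 1 and the passage to quotients of a tilting module are due to Donkin and Martin; we give a shorter proof of exactness. The good filtration and the tilting property that follow from it go back to an argument of Donkin in \cite[Lemma 3.3]{Parker}; see also \cite{Martin}. Doty, Erdmann and Henke \cite{DEH} use a basis of the endomorphism algebra and Lucas's theorem to decompose two-part permutation modules for symmetric groups, where Henke \cite{Henke} had found a similar binomial criterion. The operators of Section 2 are divided power versions of multiplication by the determinant and of Cayley's $\Omega$-process. The basis that appears in the proof of Lemma 2.2 is a case of the usual basis of the Schur algebra \cite{Green}.

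Besides the facts recalled above, for which \cite{RAG} is a general reference, we use only the Krull--Schmidt theorem, Fitting's lemma and Lucas's congruence $\binom uk\equiv\prod_i\binom{u_i}{k_i}\pmod p$.

\section{Filtering the modules $M(r,s)$}

We realise $\nabla(r)\otimes\Delta(s)$ as
$$M(r,s)=\Hom_K(\nabla(s),\nabla(r)).$$
Its elements are regarded as operators on $R$ which vanish in degrees other than $s$. A polynomial also stands for the operator of multiplication by it. Since $G$ fixes $x\otimes y-y\otimes x$, the formula
$$\theta(\phi)=x\,\phi\,y-y\,\phi\,x$$
defines a $G$-map $M(r,s)\to M(r+1,s-1)$.

\begin{proposition}
For $r,s\ge0$ with $r\ge s-1$, the sequence
$$0\to\nabla(r-s)\to M(r,s)\xrightarrow{\ \theta\ }M(r+1,s-1)\to0$$
is exact, where $g\in\nabla(r-s)$ is sent to multiplication by $g$.
\end{proposition}

\begin{proof}
We have $\theta(\phi)=0$ if and only if $x\phi(yf)=y\phi(xf)$ for every monomial $f$ of degree $s-1$. This says that the rational function $g=\phi(a)/a$ is the same for all monomials $a$ of degree $s$. In that case $x^sg$ and $y^sg$ are polynomials, so $g$ is a polynomial and lies in $\nabla(r-s)$. This identifies the kernel. The image therefore has dimension $(r+1)(s+1)-(r-s+1)=(r+2)s$, so $\theta$ is onto.
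\end{proof}

From now on $r\ge s\ge0$, $n=r+s$ and $M=M(r,s)$. Let $F_u$ be the kernel of $\theta^{s+1-u}$ on $M$, so that $M=F_0\supseteq F_1\supseteq\cdots\supseteq F_{s+1}=0$. For $0\le u\le s$, the map $\theta^{s-u}\colon M\to M(n-u,u)$ is onto with kernel $F_{u+1}$. It induces an isomorphism
\begin{equation}\label{section}
F_u/F_{u+1}\ \cong\ \{\phi\in M(n-u,u)\mid\theta(\phi)=0\}\ \cong\ \nabla(n-2u).
\end{equation}
Call a filtration $V=V_0\supset\cdots\supset V_l=0$ \emph{ordered} if $V_i/V_{i+1}\cong\nabla(t_i)$ with $t_0>t_1>\cdots$. Thus the $F_u$ form an ordered filtration of $M$.

\begin{lemma}
For an ordered filtration we have $O_{<d}(V)=V_j$, where $j$ is the number of indices $i$ with $t_i\ge d$.
\end{lemma}

\begin{proof}
All weights of $V_j$ are less than $d$, so $V_j\subseteq O_{<d}(V)$. A simple submodule of $V/V_j$ embeds in some $\nabla(t_i)$ with $i<j$, so it is $L(t_i)$ with $t_i\ge d$. Hence $O_{<d}(V)$ has zero image in $V/V_j$.
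\end{proof}

As in \cite{DM}, we put $Y(n)=M(\lceil n/2\rceil,\lfloor n/2\rfloor)$.

\begin{corollary}
The module $Y(n)$ is self-dual, and $M\cong Y(n)/O_{<r-s}(Y(n))$.
\end{corollary}

\begin{proof}
The dual of $M(r,s)$ is $M(s,r)$. This gives self-duality for even $n$, and for $n=2t+1$ Proposition 1.1 gives $M(t,t+1)\cong M(t+1,t)$. A power of $\theta$ maps $Y(n)$ onto $M$, and its kernel is the term of index $s+1$ in the filtration of $Y(n)$. By Lemma 1.2 this term is $O_{<r-s}(Y(n))$.
\end{proof}

\section{A basis of endomorphisms}

For a monomial $a=x^iy^j$, let $\partial_a$ be the divided derivative on $R$, given by
$$\partial_a(x^cy^d)=\binom ci\binom dj\,x^{c-i}y^{d-j}.$$
The algebra map $R\to R\otimes R$ sending each $v\in E$ to $v\otimes1+1\otimes v$ commutes with $G$, and it sends $f$ to $\sum_a a\otimes\partial_af$. So $G$ fixes the element $\sum_{\deg a=k}a\otimes\partial_a$ of $\nabla(k)\otimes\End_K(R)$, for each $k\geq 0$. Hence the maps
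$$\alpha_k(\phi)=\sum_a a\,\phi\,\partial_a,\qquad \beta_k(\phi)=\sum_b\partial_b\,\phi\,b$$
commute with $G$. Here and below, $a$ and $b$ run over the monomials of degree $k$. Since $\beta_k$ lowers both $r$ and $s$ by $k$, and $\alpha_k$ raises them by $k$, the composite $\tau_k=\alpha_k\beta_k$ is a $G$-endomorphism of every $M(r,s)$.

\begin{lemma}
The map $\tau_k$ preserves each $F_u$, and acts on $F_u/F_{u+1}$ as the scalar $\binom uk\binom{n+1-u}{k}$.
\end{lemma}

\begin{proof}
Pascal's rule gives $\partial_ax-x\partial_a=\partial_{a/x}$, where the right side is read as zero if $x$ does not divide $a$. The same holds for $y$. Therefore
\begin{align*}
(\theta\alpha_k-\alpha_k\theta)(\phi)&=\sum_a xa\,\phi\,\partial_{a/y}-\sum_a ya\,\phi\,\partial_{a/x}=0,\\
(\beta_k\theta-\theta\beta_k)(\phi)&=\sum_b\partial_{b/x}\,\phi\,yb-\sum_b\partial_{b/y}\,\phi\,xb=0,
\end{align*}
because in each line the two sums agree when indexed by the monomials of degree $k-1$. So $\tau_k$ commutes with $\theta$ and preserves $F_u$. By \eqref{section} it remains to compute $\tau_k(\phi)$ when $\phi\in M(n-u,u)$ is multiplication by some $g\in\nabla(n-2u)$. If $k>u$ then $\beta_k(\phi)=0$, as required, so let $k\le u$.

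Vandermonde's identities
$$\sum_{i+j=k}\binom ci\binom dj=\binom{c+d}k,\qquad
\sum_{i+j=k}\binom{c+i}i\binom{d+j}j=\binom{c+d+k+1}k$$
show that on $\nabla(t)$ the operators $\sum_aa\,\partial_a$ and $\sum_b\partial_b\,b$ are the scalars $\binom tk$ and $\binom{t+k+1}k$. For $f\in\nabla(u-k)$ the product $gf$ has degree $n-u-k$, so
$$\beta_k(\phi)(f)=\sum_b\partial_b(bgf)=\binom{n+1-u}k\,gf.$$
Hence, for $f\in\nabla(u)$,
\[\tau_k(\phi)(f)=\binom{n+1-u}k\,g\sum_aa\,\partial_af=\binom{n+1-u}k\binom uk\,gf.\qedhere\]
\end{proof}

\begin{lemma}
The maps $\tau_0,\ldots,\tau_s$ form a basis of $\End_G(M)$.
\end{lemma}

\begin{proof}
Put $W=\nabla(r)\otimes\nabla(s)$. As $G$-modules, both $\End_K(W)$ and $\End_K(M)$ are isomorphic to $\End_K(\nabla(r))\otimes\End_K(\nabla(s))$, where $P\otimes Q$ acts on $M$ by $\phi\mapsto P\phi\,Q$. Taking fixed points, we get a linear isomorphism $\End_G(M)\to\End_G(W)$ which sends $\tau_k$ to
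$$\tilde\tau_k=\sum_{a,b}a\,\partial_b\otimes b\,\partial_a .$$
The vectors $z_j=x^{r-j}y^j\otimes x^jy^{s-j}$, $0\le j\le s$, form a basis of the weight space of $W$ of weight $r-s$. Let $\ell\colon W\to K$ give the coefficient of $z_0=x^r\otimes y^s$ in the monomial basis. Only the term with $a=x^k$ and $b=y^k$ can contribute to $\ell(\tilde\tau_kz_j)$. This term sends $z_j$ to $\binom jk^2z_{j-k}$ if $j\ge k$, and to zero otherwise. So $\ell(\tilde\tau_kz_j)=\delta_{jk}$.

It is therefore enough to show that if $\Phi\in\End_G(W)$ and $\ell(\Phi z_j)=0$ for all $j$, then $\Phi=0$. As $\Phi$ preserves weights, $\ell$ vanishes on the submodule $\Phi(W)$. View $W$ as the space of polynomial functions of bidegree $(r,s)$ on $E^*\times E^*$. Then $\ell$ is evaluation at the basis dual to $(x,y)$. The functions in $\Phi(W)$ thus vanish on the $G$-orbit of this basis and, by homogeneity, at every basis of $E^*$. The bases are dense in $E^*\times E^*$, so $\Phi(W)=0$.
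\end{proof}

By the two lemmas, every $\tau\in\End_G(M)$ preserves the filtration and acts on $F_u/F_{u+1}$ as a scalar $\lambda_u(\tau)$. Each $\lambda_u$ is an algebra homomorphism.

Fix a decomposition of $M$ into indecomposable summands. The projections onto the summands are orthogonal idempotents with sum $1$. So for each $u\in\{0,\ldots,s\}$ there is exactly one summand $X$ whose projection $e$ has $\lambda_u(e)=1$, and $\lambda_u$ vanishes on the other projections. We say that $u$ \emph{belongs to} $X$. The submodules $eF_u=X\cap F_u$, with repetitions omitted, form an ordered filtration of $X$. Its sections are the $\nabla(n-2u)$ for which $u$ belongs to $X$.

\begin{proposition}
Two indices $u$ and $v$ belong to the same summand if and only if
\begin{equation}\label{cong}
\binom uk\binom{n+1-u}k\equiv\binom vk\binom{n+1-v}k\pmod p\quad\text{for all }k\ge0.
\end{equation}
\end{proposition}

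\begin{proof}
By Lemmas 2.1 and 2.2, condition \eqref{cong} means that $\lambda_u=\lambda_v$. If it holds, then $u$ and $v$ belong to the same summand by definition. Conversely, suppose that both belong to the summand with projection $e$, and let $\tau\in\End_G(M)$. By Fitting's lemma, $e\tau e-ce$ is nilpotent for some $c\in K$. Hence $\lambda_u(\tau)=\lambda_u(e\tau e)=c$, and likewise $\lambda_v(\tau)=c$.
\end{proof}

\section{Sorting the digits}

Write $u'=n+1-u$, and $u'_i$ for the digits of $u'$. For $0\le u,v\le s$ we write $u\sim v$ if the unordered pairs $\{u_i,u'_i\}$ and $\{v_i,v'_i\}$ are equal for every $i$.

\begin{lemma}
Condition \eqref{cong} holds if and only if $u\sim v$.
\end{lemma}

\begin{proof}
By Lucas's theorem, the left side of \eqref{cong} is congruent to $\prod_i\binom{u_i}{k_i}\binom{u'_i}{k_i}$, which depends only on the unordered pairs. Conversely, assume \eqref{cong}, and suppose inductively that the pairs agree in all positions below $i$. Then $u+u'=v+v'$ gives $u_i+u'_i\equiv v_i+v'_i\pmod p$. Taking $k=p^i$ gives $u_iu'_i\equiv v_iv'_i\pmod p$. The two pairs in position $i$ are thus the roots of the same quadratic over $\mathbb F_p$, and so they agree.
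\end{proof}

Let $\Lambda$ be the set of $w\in\{0,\ldots,s\}$ such that $p$ does not divide $\binom{n+1-w}w$.

\begin{lemma}
Each class of $\sim$ contains exactly one element $w$ of $\Lambda$. With $m=n-2w$, the numbers $n-2v$ for $v\sim w$ are the numbers $m-2\sigma_J$, $J\subseteq S(m)$, which are at least $r-s$. If $r-s\le1$ then every $J\subseteq S(m)$ occurs.
\end{lemma}

\begin{proof}
By Lucas's theorem, $w\in\Lambda$ means that $w_i\le w'_i$ for all $i$. Exchanging digits between $u$ and $u'$ does not alter their sum. So the class of $u$ meets $\Lambda$ in the single element $w=\sum_i\min(u_i,u'_i)p^i\le u$.

The digits of $m+1=w'-w$ are the differences $w'_i-w_i$. They are also $\sigma_0,\ldots,\sigma_{N-1},\sigma_N+1$, followed by zeros. Hence $w$ and $w'$ differ exactly in the positions $S(m)\cup\{N\}$. The class of $w$ consists of those $v\le s$ for which $(v,v')$ arises from $(w,w')$ by an exchange in some of these positions.

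An exchange involving the top position $N$ gives $v>v'$, and so $v>s$. An exchange in the positions $J\subseteq S(m)$ gives $v=w+\sigma_J$ and $v<v'$, so that $m-2\sigma_J=n-2v\ge0$. Here $v\le s$ if and only if $m-2\sigma_J\ge r-s$. The two sides of this inequality have the same parity, so it always holds when $r-s\le1$.
\end{proof}

By Proposition 2.3 and Lemmas 3.1 and 3.2, \emph{the indecomposable summands in a decomposition of $M$ are indexed by $\Lambda$, and the summand indexed by $w$ has an ordered filtration with sections $\nabla(n-2v)$, $v\sim w$.}

\section{The main result}

We first identify the summands of $Y(n)$. Part (i) below is \cite[Theorem 1.7$'$]{DM}, and part (ii) recovers the known formula \cite[3.4(3)]{qSchur}.

\begin{theorem}
{\rm(i)} The module $Y(n)$ is the direct sum of the modules $T(m)$, each taken once, for which $m=n-2w\geq 0$ with $w\ge0$ and $p\nmid\binom{m+1+w}w$. The last condition is equivalent to
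$$\sigma_i+w_i\le p-1\quad(0\le i<N),\qquad\sigma_N+w_N<p-1.$$
{\rm(ii)} Each $T(m)$ has an ordered filtration with sections $\nabla(m-2\sigma_J)$, one for each $J\subseteq S(m)$.
\end{theorem}

\begin{proof}
Take $M=Y(n)$. Every indecomposable summand has a good filtration. So does its dual, which is again a summand because $Y(n)$ is self-dual. The summand indexed by $w\in\Lambda$ is therefore an indecomposable tilting module. By Lemma 3.2 its sections are the $\nabla(m-2\sigma_J)$, $J\subseteq S(m)$, where $m=n-2w$. It has highest weight $m$, so it is $T(m)$. This gives the decomposition in (i), and the case $n=m$, $w=0$ gives (ii).

Finally, $w_i\le w'_i$ for all $i$ if and only if there are no carries in the addition $w+(m+1)=w'$. As $m+1$ has digits $\sigma_0,\ldots,\sigma_{N-1},\sigma_N+1$, this is the displayed condition.
\end{proof}

We can now prove the theorem of Donkin and Martin.

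\begin{theorem}
Let $r\ge s\ge0$. The indecomposable summands of $\nabla(r)\otimes\Delta(s)$ have multiplicity one, and all are of the form $T(m)_I$ with $I\subseteq S(m)$. The module $T(m)_I$ is a summand if and only if both of the following hold:
\begin{itemize}
\item[\rm(a)] $T(m)$ is a summand of $Y(r+s)$, as described in Theorem {\rm 4.1(i)};
\item[\rm(b)] $m-2\sigma_I\ge r-s$, and $\sigma_J\le\sigma_I$ whenever $J\subseteq S(m)$ and $m-2\sigma_J\ge r-s$.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary 1.3, $M$ is the direct sum of the modules $T(m)/O_{<r-s}(T(m))$, where $m=n-2w$ satisfies (a). Apply Lemma 1.2 to the filtration in Theorem 4.1(ii). The term for $m$ is non-zero exactly when $m\ge r-s$, that is, when $w\le s$. It is then $T(m)_I$ for the unique $I$ satisfying (b). We have thus written $M$ as a direct sum of $|\Lambda|$ non-zero modules. By Section 3, a decomposition of $M$ into indecomposables also has $|\Lambda|$ terms. So, by the Krull--Schmidt theorem, each of our terms is indecomposable.

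By Lemma 1.2 again, the sections of any $T(m)_I$ are the $\nabla(m-2\sigma_J)$ with $\sigma_J\le\sigma_I$. Its character therefore determines $m$ and $\sigma_I$, and hence $I$. So the modules $T(m)_I$ are pairwise non-isomorphic. It follows that each term occurs once, and that no other $T(m)_I$ occurs.
\end{proof}

We also recover \cite[Corollary 3.6]{DM}.

\begin{corollary}
The modules $T(m)_I$, for $m\ge0$ and $I\subseteq S(m)$, list without repetition the indecomposable summands of all the modules $\nabla(r)\otimes\Delta(s)$ with $r\ge s\ge0$.
\end{corollary}

\begin{proof}
It remains only to see that each $T(m)_I$ occurs. Take $r=m-\sigma_I$ and $s=\sigma_I$. Then (a) holds with $w=0$, and (b) holds because $r-s=m-2\sigma_I$.
\end{proof}

\begin{remark}
Section 2 is needed only because we have assumed nothing about the structure of $T(m)$. Suppose one quotes Theorem 4.1(ii), as is done in \cite{DM}, together with the vanishing of $\Ext^1_G(\Delta(t),\nabla(t'))$ for all $t,t'$, \cite[II.4.13]{RAG}. Then Section 1 and Lemma 3.2 suffice. Indeed, $Y(n)$ is tilting by Section 1. By Lemma 3.2 it has the same character as the sum in Theorem 4.1(i), and tilting modules are determined by their characters. For indecomposability there is a standard lifting argument. The module $O_{<d}(T(m))$ has a good filtration, so $\Ext^1_G(T(m),O_{<d}(T(m)))=0$, and every endomorphism of $T(m)/O_{<d}(T(m))$ lifts to $T(m)$. A non-zero such quotient therefore has a local endomorphism algebra.
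\end{remark}

\begin{example}
Let $p=3$, $r=7$ and $s=3$. In base $3$ the pairs $(u,11-u)$, for $u=0,1,2,3$, are
$$(000,102),\qquad(001,101),\qquad(002,100),\qquad(010,022).$$
The classes are $\{0,2\}$, $\{1\}$ and $\{3\}$. Hence
$$\nabla(7)\otimes\Delta(3)\cong T(10)\oplus T(8)\oplus T(4)_\emptyset,$$
where $T(4)_\emptyset=\nabla(4)$. The summands have dimensions $18$, $9$ and $5$.
\end{example}

\begin{example}
For $t\ge1$, Theorem 4.1(i) with $m=2$ and $w=t-1$ shows that $T(2)$ is a summand of $\nabla(t)\otimes\Delta(t)$ if and only if $p\nmid\binom{t+2}3$. This single condition covers the three cases $p=2$, $p=3$ and $p>3$ of \cite[Example 1.10]{DM}. For odd $p$ it is the criterion of Goodbourn discussed there.
\end{example}

\end{document}
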